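\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Sectorial Maximal Theorem\\
for Semigroups in Vector-valued $L^p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}^{\psi}_{\B}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
\noindent Taggart proved that a symmetric diffusion semigroup, acting on
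$L^p(X,\B)$, is analytic, obeys a maximal inequality and converges pointwise in
a sector, when $\B$ is a subquotient of an interpolation space between a Hilbert
space and a UMD space. We give a short proof, with the same exponents and angles,
by interpolating dyadic ergodic averages and applying Cauchy's formula. It needs
no dilations, multiplier theorems or imaginary powers, and it shows that the UMD
hypothesis can be deleted.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a direct proof of the main theorem of
R.~J.~Taggart \cite{rT09}. We fix a $\sigma$-finite measure space $(X,\mu)$; all
Banach spaces are complex.

\begin{definition}
A \textit{symmetric diffusion semigroup} is a strongly continuous semigroup
$\{T_t:t\geq0\}$ of selfadjoint operators on $L^2(X)$ such that, for $t\geq0$ and
$1\leq r\leq\infty$,
\[\norm{T_tf}_r\leq\norm{f}_r\qquad\forall f\in L^2(X)\cap L^r(X).\]
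\end{definition}

Positivity is not assumed. Strong continuity is implicit in \cite{rT09}, where
the generator is used; without it, $T_t=0$ for $t>0$ would be a counterexample to
pointwise convergence.

Write $\Gamma_\psi=\{z\neq0:|\arg z|<\psi\}$ and
$\overline{\Gamma}_\psi=\{te^{i\phi}:t\geq0,\ |\phi|\leq\psi\}$. E.~M.~Stein
\cite{eS70} proved that $f\mapsto\sup_t|T_tf|$ is bounded on $L^p(X)$ for
$1<p<\infty$, and M.~Cowling \cite{mC83} enlarged the supremum to
$\overline{\Gamma}_\psi$ for $\psi<\frac{\pi}{2}(1-|2/p-1|)$. Taggart's theorem
concerns the extension $\wt{T}_t$ of $T_t\otimes I_\B$ to a Bochner space
$L^p(X,\B)$, its analytic continuation $\wt{T}_z$, and the maximal function
\[\M F(x)=\sup\{|\wt{T}_zF(x)|_\B:z\in\overline{\Gamma}_\psi\}.\]
As usual, pointwise statements refer to representatives of $\wt{T}_zF$ that
depend holomorphically on $z$ (see Section \ref{s:proof}).

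\begin{theorem}\label{th:main}
Let $\{T_t:t\geq0\}$ be a symmetric diffusion semigroup, let $(\Hi,\U)$ be an
interpolation couple formed by a Hilbert space $\Hi$ and any Banach space $\U$,
and let $0<\theta<1$. Assume that $\B$ is isomorphic to a closed subquotient of
$(\Hi,\U)_{[\theta]}$, and that
\[1<p<\infty,\qquad|2/p-1|<\theta,\qquad
0\leq\psi<\omega:=\frac{\pi}{2}(1-\theta).\]
Then
\begin{enumerate}
\item[(a)] the semigroup $\{\wt{T}_t:t\geq0\}$ on $L^p(X,\B)$ continues
analytically to $\Gamma_\omega$, and the continuation is bounded on
$\overline{\Gamma}_\psi$;
\item[(b)] for some constant $C$,
\[\norm{\M F}_{L^p(X)}\leq C\norm{F}_{L^p(X,\B)}\qquad\forall F\in L^p(X,\B);\]
\item[(c)] for each $F$ in $L^p(X,\B)$ and almost every $x$, we have
$\wt{T}_zF(x)\to F(x)$ as $z\to0$ in $\overline{\Gamma}_\psi$.
\end{enumerate}
\end{theorem}

When $\U$ is a UMD space, this is \cite[Theorem 1.5]{rT09}. The proof given there
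follows Cowling in splitting $\wt{T}_z$ into an ergodic average and a Mellin
integral of imaginary powers of the generator. The average is handled by
constructing a measurable modulus semigroup. The imaginary powers are handled by
Fendler's dilation theorem, transference, the vector-valued Mikhlin theorem and
interpolation. Part (a) then rests on a theorem of Pr\"uss and Sohr, and part (c)
on the scalar theorem of Stein and Cowling.

Imaginary powers also underlie the later sectorial maximal theorems of Q.~Xu
\cite{qX15} for UMD lattices, and of A.~Carbonaro and O.~Dragi\v{c}evi\'c
\cite{CD17} and D.~He \cite{dH26}, who reach the optimal angles for $\CC$ and for
$\ell^q$ respectively. Some related conclusions are already known without UMD.
Cowling and M.~Leinert \cite{CL11} proved convergence in real time for
submarkovian semigroups and arbitrary $\B$, and Xu \cite[Lemma 5]{qX15} proved
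analyticity for $(\Hi,\U)_{[\theta]}$ with arbitrary $\U$.

We work instead with the averages $A_z=\int_0^1T_{sz}\,\dd s$ along a single
dyadic sequence $\{2^kz:k\in\Z\}$. For real $z$, their supremum is controlled in
every Banach space by the ergodic theorem. For $\real z>0$, it is controlled in
Hilbert space by summing a geometric series. Interpolation gives control in $\B$
for $z$ in $\Gamma_\omega$. Since $T_z=(zA_z)'$, one Cauchy integral then replaces
the averages by the semigroup and the dyadic sequence by the whole sector. None of
the tools listed in the account of \cite{rT09} above is needed, apart from
interpolation. The substantial results that we quote are the spectral theorem and
two general facts about the complex method; even the ergodic theorem is proved
here.

The ingredients have earlier sources. Comparison with ergodic averages through an
$L^2$ square function, interpolation in the angle, and the deduction of (c) from
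(b) go back to Stein \cite{eS70}; the last two appear for vector-valued functions
in \cite{qX15}. The truncation argument in Section \ref{s:ergodic} is essentially
that of R.~V.~Chacon \cite{rC62}. Closest in method is L.~Weis \cite{lW01}, who
interpolated the averages $A_z$ and differentiated them to obtain
$\ell^r$-boundedness of $\{T_z\}$; see also Xu \cite[Section 2]{qX21} for Bochner
spaces. In that argument the sector collapses as $r\to\infty$. Our observation is
that, along a dyadic sequence, the $\ell^\infty$ norm can be kept at both ends of
the interpolation, and that this is enough for the full theorem.

Taking $\Hi=\U=\CC$ recovers the theorem of Stein and Cowling. Theorem
\ref{th:main} also applies to every superreflexive Banach lattice, for a suitable
$\theta$ \cite{gP79}. Some of these lattices fail to be UMD \cite{jB83}, so the
class of spaces is strictly larger than that of \cite{rT09}.

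Section \ref{s:ext} fixes notation and Section \ref{s:ergodic} treats real times.
Section \ref{s:dyadic} passes to complex times, and Section \ref{s:proof} deduces
Theorem \ref{th:main}.

\section{Vector-valued extensions and averages}\label{s:ext}

Write $T_t=e^{-tL}$, with $L$ selfadjoint and nonnegative. For $\real z>0$, put
\[T_z=e^{-zL},\qquad A_z=a(zL),\qquad\text{where}\quad
a(w)=\int_0^1e^{-sw}\,\dd s.\]
By the spectral theorem, these are contractions of $L^2(X)$ that depend
holomorphically on $z$, and
\begin{equation}\label{eq:derivative}
T_z=\frac{\dd}{\dd z}(zA_z).
\end{equation}

Suppose that $E$ is a Banach space. We write $|\cdot|$ for its norm and
$\norm{\cdot}_r$ for that of $L^r(X,E)$. An operator $T$ on $L^2(X)$ acts on the
algebraic tensor product $L^2(X)\otimes E$ by $T(\sum f_ju_j)=\sum(Tf_j)u_j$. A
\textit{simple} function is a finite sum $\sum1_{X_j}u_j$, where $u_j\in E$ and
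the sets $X_j$ are disjoint and of finite measure. The quantity to be estimated is
the dyadic maximal function
\[\A_zF=\sup_{k\in\Z}|A_{2^kz}F|.\]

\begin{lemma}\label{lem:ext}
Suppose that $F\in(L^1(X)\cap L^\infty(X))\otimes E$. Then
$\norm{T_tF}_1\leq\norm{F}_1$ and $\norm{T_tF}_\infty\leq\norm{F}_\infty$. If
$1<r<\infty$ then $t\mapsto T_tF$ is continuous from $[0,\infty)$ to $L^r(X,E)$,
and hence $t\mapsto A_tF$ is continuous from $(0,\infty)$ to $L^r(X,E)$.
\end{lemma}

\begin{proof}
If $F$ is simple then
$\norm{T_tF}_1\leq\sum\norm{T_t1_{X_j}}_1|u_j|\leq\norm{F}_1$; in general,
approximate the coefficient functions in $L^1(X)$. For the $L^\infty$ bound, use
$\langle T_tF,u^*\rangle=T_t\langle F,u^*\rangle$ for countably many unit
functionals $u^*$ that norm the finite-dimensional span of the values of $F$.
Continuity holds for $r=2$, and H\"older's inequality with these two bounds gives
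it for the other $r$.
\end{proof}

\section{The maximal ergodic inequality}\label{s:ergodic}

\begin{lemma}\label{lem:ergodic}
Suppose that $E$ is a Banach space, $1<q<\infty$ and $t>0$. Then every simple
$E$-valued function $F$ satisfies
\[\norm{\A_tF}_q\leq c_q\norm{F}_q,\qquad\text{where}\quad
c_q=2\Big(\frac{q}{q-1}\Big)^{1/q}.\]
\end{lemma}

\begin{proof}
Fix $h>0$, and put $T=T_h$ and $MF=\sup_{N\geq1}|N^{-1}\sum_{n=0}^{N-1}T^nF|$.
Given $\lambda>0$, set $F_0=F$ and define $D_n$ and $F_{n+1}$ recursively by
\[|D_n|=\min\Big\{|F_n|,\ \lambda-\sum_{k<n}|D_k|\Big\},\qquad
F_{n+1}=T(F_n-D_n),\]
where $D_n(x)$ is a nonnegative multiple of $F_n(x)$. These functions are bounded
and integrable, with values in one finite-dimensional space, so Lemma
\ref{lem:ext} applies to them. It gives
$\norm{F_{n+1}}_1\leq\norm{F_n}_1-\norm{D_n}_1$. Thus $d=\sum_n|D_n|$ satisfies
$d\leq\lambda$ and $\norm{d}_1\leq\norm{F}_1$. By induction,
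\[T^nF=F_n-D_n+\sum_{k=0}^nT^{n-k}D_k.\]
On the set $\{d<\lambda\}$ we have $D_n=F_n$ for all $n$. Almost everywhere on
that set, therefore,
\[\Big|\sum_{n=0}^{N-1}T^nF\Big|
=\Big|\sum_{m=0}^{N-1}T^m\Big(\sum_{k<N-m}D_k\Big)\Big|\leq N\lambda,\]
by the $L^\infty$ bound. Hence
$\mu\{MF>\lambda\}\leq\mu\{d=\lambda\}\leq\norm{F}_1/\lambda$. Apply this to
$F1_{\{|F|>\lambda\}}$, noting that $MF\leq\lambda+M(F1_{\{|F|>\lambda\}})$, to get
\[\norm{MF}_q^q=2^qq\int_0^\infty\lambda^{q-1}\mu\{MF>2\lambda\}\,\dd\lambda
\leq2^qq\int_0^\infty\lambda^{q-2}\int_{\{|F|>\lambda\}}|F|\,\dd\mu\,\dd\lambda
=c_q^q\norm{F}_q^q.\]

With $h=2^{-m}t$ and $N=2^{k+m}$, the averages in $MF$ are Riemann sums that tend
to $A_{2^kt}F$ in $L^q(X,E)$ as $m\to\infty$. This proves the estimate for the
maximum over any finite set of $k$, and monotone convergence finishes the proof.
\end{proof}

\section{Dyadic averages at complex times}\label{s:dyadic}

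In Hilbert space, the spectral theorem compares complex times with real ones.

\begin{lemma}\label{lem:hilbert}
Suppose that $\Hi$ is a Hilbert space and $\real z>0$. Then
$\norm{\A_zF}_2\leq7\norm{F}_2$ for every simple $\Hi$-valued function $F$.
\end{lemma}

\begin{proof}
If $\real w>0$ then $|a(w)-1|\leq|w|/2$ and $|a(w)|\leq2/|w|$, whence
$|a(w)-a(|w|)|\leq\min\{|w|,4/|w|\}$. Summing two geometric series, each with
ratio $1/4$ and first term at most $4$, we obtain
\[\sum_{k\in\Z}\big|a(2^kz\lambda)-a(2^k|z|\lambda)\big|^2\leq\frac{32}{3}<16
\qquad\forall\lambda\geq0.\]
The spectral theorem, applied to the coordinates of $F$ in an orthonormal basis,
gives $\sum_k\norm{A_{2^kz}F-A_{2^k|z|}F}_2^2\leq16\norm{F}_2^2$. Since
\[\A_zF\leq\A_{|z|}F+\Big(\sum_{k\in\Z}|A_{2^kz}F-A_{2^k|z|}F|^2\Big)^{1/2}\]
and $c_2<3$, the result follows from Lemma \ref{lem:ergodic}.
\end{proof}

We combine Lemmas \ref{lem:ergodic} and \ref{lem:hilbert} by means of two standard
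facts, valid for all interpolation couples of Banach spaces and $0<\theta<1$.

\begin{enumerate}
\item[(I)] \textit{Calder\'on's theorem} (\cite[Theorem 4.2.2, and Theorem 5.1.2
with its proof]{BL76}). If $1\leq p_0,p_1<\infty$ and
$1/p=(1-\theta)/p_0+\theta/p_1$ then, with equal norms,
\[\big(L^{p_0}(X,E_0),L^{p_1}(X,E_1)\big)_{[\theta]}
=L^p\big(X,(E_0,E_1)_{[\theta]}\big).\]
Moreover, $E_0\cap E_1$ is dense in $(E_0,E_1)_{[\theta]}$, and the simple
$E_0\cap E_1$-valued functions are dense in $L^{p_0}(X,E_0)\cap L^{p_1}(X,E_1)$.

\item[(II)] \textit{Stein's interpolation theorem}, in the abstract form of
\cite{jV92}. Let $V$ be a dense subspace of $Y_0\cap Y_1$, and let
$R(\zeta):V\to Z_0+Z_1$ be linear for $0\leq\real\zeta\leq1$. Suppose that, for
each $v$ in $V$, the function $R(\cdot)v$ is bounded and continuous on this strip
and holomorphic in its interior. Suppose also that, for $j=0,1$, the function
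$y\mapsto R(j+iy)v$ is continuous from $\R$ to $Z_j$, with norm at most
$K_j\norm{v}_{Y_j}$. Then
\[\norm{R(\theta)v}_{(Z_0,Z_1)_{[\theta]}}\leq
K_0^{1-\theta}K_1^\theta\norm{v}_{(Y_0,Y_1)_{[\theta]}}\qquad\forall v\in V.\]
\end{enumerate}

\begin{theorem}\label{th:dyadic}
Under the hypotheses of Theorem \ref{th:main}, there is a constant $K$ such that
every simple $\B$-valued function $F$ satisfies
\begin{equation}\label{eq:dyadic}
\norm{\A_zF}_p\leq K\norm{F}_p\qquad\forall z\in\Gamma_\omega.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\B=(\Hi,\U)_{[\theta]}$. Define $q$ by
$1/p=(1-\theta)/2+\theta/q$; the condition $|2/p-1|<\theta$ says exactly that
$1<q<\infty$. Write $z=te^{i\phi}$, where $|\phi|<\omega$, and put
\[w(\zeta)=t\exp\Big(i\phi\,\frac{1-\zeta}{1-\theta}\Big).\]
Then $w(\theta)=z$, the numbers $w(1+iy)$ are real and positive, and
$|\arg w(\zeta)|\leq|\phi|/(1-\theta)<\pi/2$ when $0\leq\real\zeta\leq1$. Given a
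finite subset $J$ of $\Z$, define
\[R(\zeta)F=\big(A_{2^kw(\zeta)}F\big)_{k\in J}\]
on the space $V$ of simple $\Hi\cap\U$-valued functions. We apply (II) with
\[Y_0=L^2(X,\Hi),\quad Y_1=L^q(X,\U),\quad
Z_0=L^2(X,\ell^\infty_J(\Hi)),\quad Z_1=L^q(X,\ell^\infty_J(\U)).\]
As a $Z_0$-valued function, $R(\cdot)F$ is bounded and holomorphic on a
neighbourhood of the closed strip, and Lemma \ref{lem:hilbert} gives $K_0=7$. On
the line $\real\zeta=1$ it is continuous into $Z_1$ by Lemma \ref{lem:ext}, and
Lemma \ref{lem:ergodic} gives $K_1=c_q$. Each coordinate map is a contraction from
$(\ell^\infty_J(\Hi),\ell^\infty_J(\U))_{[\theta]}$ to $\B$, because it is a
contraction at both endpoints. Hence (I) and (II) yield
\[\Big\Vert\max_{k\in J}|A_{2^kz}F|_\B\Big\Vert_p
\leq7^{1-\theta}c_q^\theta\norm{F}_{L^p(X,\B)}\qquad\forall F\in V.\]
Let $J$ increase to $\Z$. For an arbitrary simple $F$, approximate its finitely
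many values by vectors in $\Hi\cap\U$ and use Fatou's lemma. This proves
(\ref{eq:dyadic}) in the present case.

In general, there is a contractive linear surjection $Q$ from a closed subspace of
$(\Hi,\U)_{[\theta]}$ onto $\B$. By the open mapping theorem, each simple
$\B$-valued $F$ equals $QG$ for a simple $G$ with $|G|\leq c|F|$, where $c$ depends
only on $Q$. Then $A_wF=QA_wG$ whenever $\real w>0$, so $\A_zF\leq\A_zG$, and
(\ref{eq:dyadic}) holds with $K=7^{1-\theta}c_q^\theta\,c$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

\noindent\textit{The continuation.}
By Theorem \ref{th:dyadic}, for $z$ in $\Gamma_\omega$ the operator $A_z$ extends
from simple functions to an operator $\wt{A}_z$ on $L^p(X,\B)$ of norm at most
$K$. Defining $\A_z$ through these extensions, we obtain (\ref{eq:dyadic}) for all
$F$ in $L^p(X,\B)$, by density for finitely many $k$ and then by monotone
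convergence.

If $F$ and $G$ are simple, with values in $\B$ and $\B^*$, then
$\int_X\langle\wt{A}_zF,G\rangle\,\dd\mu$ is a linear combination of matrix
coefficients of $A_z$ on $L^2(X)$, and so is holomorphic. Such $F$ are dense and
such $G$ are norming, so the bounded family $\wt{A}_z$ is holomorphic on
$\Gamma_\omega$. Set
\[\wt{T}_z=\frac{\dd}{\dd z}(z\wt{A}_z),\qquad\wt{T}_0=I.\]
By (\ref{eq:derivative}), $\wt{T}_z$ agrees with $T_z$ on simple functions. It is
therefore an analytic continuation of the tensor extension $\{\wt{T}_t\}$, and the
semigroup law persists by the identity theorem.

Fix $F$ in $L^p(X,\B)$. We choose representatives so that $z\mapsto\wt{A}_zF(x)$
is holomorphic on $\Gamma_\omega$ for all $x$ outside one null set. To do so, cover
$\Gamma_\omega$ by countably many discs whose closures lie in it. On such a disc,
of radius $r$, the Taylor coefficients $G_n$ of $\wt{A}_zF$ satisfy
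$\sum\norm{G_n}_pr^n<\infty$, so $\sum|G_n(x)|r^n<\infty$ almost everywhere. Outside
a null set, the resulting power series agree at the rational points of all
overlaps, and hence glue together. We represent $\wt{T}_zF(x)$ by the derivative of
$z\wt{A}_zF(x)$. Any other choice that is continuous in $z$ coincides with this one
outside a single null set.

\medskip

\noindent\textit{The maximal inequality.}
Each nonzero point of $\overline{\Gamma}_\psi$ has the form $2^kz$, where $k\in\Z$
and $z$ belongs to the compact set
$\Lambda=\{z\in\overline{\Gamma}_\psi:1\leq|z|\leq2\}$. Choose a contour $\gamma$
in $\Gamma_\omega\setminus\Lambda$ that winds once around $\Lambda$. Cauchy's
formula gives
\[\wt{T}_{2^kz}F(x)=\frac{\dd}{\dd z}\big(z\wt{A}_{2^kz}F(x)\big)
=\frac{1}{2\pi i}\int_\gamma\frac{w\,\wt{A}_{2^kw}F(x)}{(w-z)^2}\,\dd w
\qquad\forall z\in\Lambda\quad\forall k\in\Z.\]
Consequently, for a constant $C_0$ depending only on $\gamma$ and $\Lambda$,
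\[\M F(x)\leq|F(x)|+C_0\int_\gamma\A_wF(x)\,|\dd w|.\]
By Minkowski's inequality and (\ref{eq:dyadic}),
$\norm{\M F}_p\leq(1+C_0K\operatorname{length}\gamma)\norm{F}_p$. This is (b),
and it includes the bound asserted in (a).

\medskip

\noindent\textit{Pointwise convergence.}
Suppose that $s>0$ and $G=\wt{T}_sF$. For almost every $x$, the function
$z\mapsto\wt{T}_zG(x)=\wt{T}_{z+s}F(x)$ is continuous at $0$. Hence, with $z$
restricted to $\overline{\Gamma}_\psi$,
\[\Big\Vert\limsup_{z\to0}|\wt{T}_zF-F|\Big\Vert_p
\leq2\norm{\M(F-G)}_p\leq2C\norm{F-\wt{T}_sF}_p.\]
The right-hand side tends to $0$ with $s$: this holds for simple $F$ by Lemma
\ref{lem:ext}, and for all $F$ because the operators $\wt{T}_s$ are uniformly
bounded. This proves (c). \qed

\end{document}
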